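# A short proof of the Chen–Lewis theorem on real regulators of self-products of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lewis proved that the reduced real regulator on $\mathrm{CH}^3(X\times X,1)$ is nonzero for a general polarized K3 surface $X$. We give a short proof, uniform in the degree. Their cycle is built from two rational curves. We let the two curves break into different pairs of $(-2)$-curves, and an elementary integral shows that the regulator is then unbounded. In a separate complement we use Buskin's theorem to remove the word "general".

## 1. Introduction

We work over $\mathbb C$. Let $(X,L)$ be a polarized K3 surface, with $L$ primitive and $L^2=2d$. Such pairs have an irreducible moduli space $\mathcal M_d$ of dimension 19. Put
$$P(X)=H^{1,1}(X,\mathbb R)\cap L^\perp,\qquad V(X)=\{\omega\in P(X)\otimes P(X):\ \omega\cdot[\Delta_X]=0\},$$
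where $\Delta_X$ is the diagonal. The space $P(X)$ is negative definite of dimension 19. For $\alpha,\beta\in P(X)$, we have $\alpha\otimes\beta\in V(X)$ exactly when $\alpha\cdot\beta=0$. Replacing $L$ by a multiple changes neither space.

A class $\xi\in \mathrm{CH}^3(X\times X,1)$ is represented by a sum $\sum(f_i,Z_i)$, where $Z_i\subset X\times X$ is an irreducible surface, $f_i\in\mathbb C(Z_i)^*$, and $\sum\operatorname{div}f_i=0$. Its real regulator $r(\xi)\in H^{2,2}(X\times X,\mathbb R)$ is defined by
$$\langle r(\xi),\omega\rangle=\sum_i\int_{Z_i}\log|f_i|\;\omega$$
for closed real $(2,2)$-forms $\omega$. The *reduced regulator* $\underline r(\xi)$ is the orthogonal projection of $r(\xi)$ to $V(X)$.

**Theorem 1** (Chen–Lewis [CL, Theorem 1.1]). *For every $d\ge1$ and a general $(X,L)\in\mathcal M_d$, the map $\underline r:\mathrm{CH}^3(X\times X,1)\to V(X)$ is nonzero.*

As in [CL], "general" refers to the real-analytic Zariski topology. Precisely, the conclusion holds outside a closed, nowhere dense, real-analytic subset of a dense Zariski open set $\mathcal M^\circ\subset\mathcal M_d$.

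### Previous work

The only earlier proof I know is the one in [CL]. Chen, Doran, Kerr and Lewis [CDKL] use the theorem as an input to their results on the transcendental regulator.

In [CL], a cycle is attached to two rational curves, and both curves are degenerated to the *same* reducible curve. Each contributes a boundary term, the two terms cancel, and the finite limit of the regulator must be computed. This takes a blow-up of the family of fourfolds and an archimedean pairing on cycles, which reduce the limit to a cross-ratio. A second degeneration, to a union of rational surfaces, produces the required nodal curves and shows that the cross-ratio varies. A further blow-up controls an intersection point of the two curves.

### What is new

We keep the Chen–Lewis cycle, but degenerate the two curves to *different* reducible curves, so that the boundary terms do not cancel. The regulator then grows like $\log|t|$, and its leading coefficient is a product of intersection numbers. None of the steps listed above is needed, and we need no nodality or transversality statement. The special surface is given by one $3\times3$ matrix.

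Deforming a pair of $(-2)$-curves to a rational curve is the method of Bogomolov, Mumford, Mori and Mukai [MM]. Detecting a higher cycle by its boundary, or by the logarithmic growth of its regulator, is also a known principle; see [Sa] and [Sr] for $\mathrm{CH}^2(X,1)$.

Section 6 adds the following strengthening, which I have not found in the literature. It is not used in the proof of Theorem 1.

**Theorem 2.** *For every polarized K3 surface $(X,L)$, the real span of the image of $\underline r$ contains the 189-dimensional space of symmetric tensors in $V(X)$.*

### Standard facts used

**(F1)** Every even lattice of signature $(1,2)$ is the Picard lattice of a projective K3 surface [Mo, Corollary 2.9]. If a class of positive square is orthogonal to no class of square $-2$, the identification can be chosen to make it ample [H1, Chapter 8, §2]. A very general $(X,L)\in\mathcal M_d$ has $\operatorname{Pic}X=\mathbb ZL$.

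**(F2)** Let $S$ be a smooth variety, étale over the moduli stack of polarized K3 surfaces of degree $2d$. Let $M\to S$ be the moduli scheme of genus zero stable maps to the fibres $X_s$ that are birational onto a member of $|L_s|$. Then $M$ has dimension at least 19 at every point.

This is the usual dimension count [BHT, proof of Theorem 19]; see also [LL, §3]. Over the 20-dimensional unpolarized deformation space, such maps have at least $20+\chi(N)=19$ parameters, where $N$ is the normal sheaf. They all lie over the locus where $L$ remains algebraic.

**(F3)** In an algebraic family of higher Chow cycles on a smooth projective family, the real regulator varies real-analytically. Indeed, it is obtained from the holomorphic normal function of the family by a real-analytic projection; see [CDKL, §2] or [Sa, §§2, 4].

## 2. The cycle and its regulator

Let $C,D\in|L|$ be integral rational curves, with normalizations $u,v:\mathbb P^1\to X$. Choose $h\in\mathbb C(X)^*$ with $\operatorname{div}h=C-D$. Choose $p\in C\cap D$, and coordinates such that $u(\infty)=v(\infty)=p$.

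The function $z-w$ on $\mathbb P^1\times\mathbb P^1$ gives a rational function $f_C$ on $C\times C$ with
$$\operatorname{div}f_C=\Delta_C-C\times p-p\times C.$$
Define $f_D$ in the same way. Following [CL], put
$$\xi=(f_C,C\times C)-(f_D,D\times D)-(h,\Delta_X)+(h,X\times p)+(h,p\times X).\tag{1}$$
The divisors cancel, so $\xi\in\mathrm{CH}^3(X\times X,1)$.

Let $\alpha,\beta$ be closed real $(1,1)$-forms with classes in $P(X)$, and set
$$E_u(\alpha,\beta)=\iint_{\mathbb P^1\times\mathbb P^1}\log|z-w|\;u^*\alpha(z)\,u^*\beta(w).$$
The form $\alpha\otimes\beta$ vanishes on $X\times p$ and on $p\times X$. Hence
$$\langle r(\xi),\alpha\otimes\beta\rangle=E_u(\alpha,\beta)-E_v(\alpha,\beta)-\int_X\log|h|\;\alpha\wedge\beta.\tag{2}$$

A Möbius change of coordinate adds to $\log|z-w|$ a function of $z$ and a function of $w$. Since $u^*\alpha$ and $u^*\beta$ have total integral zero, *$E_u$ can be computed in any coordinate*, and likewise $E_v$. If $\alpha\cdot\beta=0$, the last term of (2) is unchanged when $h$ is multiplied by a constant.

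## 3. The integral near a node

Let $\mathbb D$ be a small disc about $0$. For $m\geq1$ let
$$Q_m=\overline{\{xy=t^m\}}\subset\mathbb P^1\times\mathbb P^1\times\mathbb D.$$
Its fibre over $t\ne0$ is a $\mathbb P^1$ with coordinate $x$. Its central fibre is $\{x=0\}\cup\{y=0\}$.

**Lemma 3.** *Let $\mathcal X\to\mathbb D$ be a family of polarized K3 surfaces. Let $u:Q_m\to\mathcal X$ be a holomorphic map over $\mathbb D$ whose fibres $u_t$ have class $L$, and which maps the component $\{x=0\}$ isomorphically onto a curve $A\subset X_0$. Let $\alpha_t,\beta_t$ be continuous families of closed real $(1,1)$-forms with classes in $P(X_t)$. Then*
$$\lim_{t\to0}\frac{E_{u_t}(\alpha_t,\beta_t)}{\log|t|}=m\,(\alpha_0\cdot A)(\beta_0\cdot A).$$

*Proof.* Let $\mu$ be the Fubini–Study area form on $\mathbb P^1$, of mass one. The product metric induces the area form $\mu(x)+\mu(y)$ on each fibre of $Q_m$. Write
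$$u_t^*\alpha_t=a\,(\mu(x)+\mu(y)),\qquad u_t^*\beta_t=b\,(\mu(x)+\mu(y)).$$
The functions $a,b$ on $Q_m$ are continuous away from the node of the central fibre. They are uniformly bounded for small $t$, because $u$ extends locally to $\mathbb P^1\times\mathbb P^1\times\mathbb D$ and so has bounded derivative. Using primes for the second variable, we have
$$E_{u_t}(\alpha_t,\beta_t)=\iint\log|x-x'|\;a\,b'\,(\mu(x)+\mu(y))\,(\mu(x')+\mu(y')).$$

Expand this into four integrals against $\mu\times\mu$, in the variables $(x,x')$, $(x,y')$, $(y,x')$ and $(y,y')$. The four kernels are
$$\log|x-x'|,\qquad \log\Big|x-\frac{t^m}{y'}\Big|,\qquad \log\Big|\frac{t^m}{y}-x'\Big|,\qquad m\log|t|+\log\Big|\frac1y-\frac1{y'}\Big|.$$
Apart from the constant $m\log|t|$, they are bounded in $L^1(\mu\times\mu)$, uniformly for $|t|\le1$. This follows from
$$\int\big|\log|x-c|\big|\,\mu(x)\le \text{const}+\log^+|c|,$$
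since $\log^+|x|$ is $\mu$-integrable and $\mu$ is invariant under $x\mapsto1/x$. Therefore
$$E_{u_t}(\alpha_t,\beta_t)=m\log|t|\,\Big(\int a\,\mu(y)\Big)\Big(\int b\,\mu(y)\Big)+O(1).$$
By dominated convergence,
$$\int a(t^m/y,\,y,\,t)\,\mu(y)\ \longrightarrow\ \int a(0,y,0)\,\mu(y)=\int_A\alpha_0,$$
and similarly for $b$. ∎

## 4. The special surface

**Lemma 4.** *For every $d\ge1$ there is a polarized K3 surface $(X_0,L)$ of degree $2d$ containing smooth rational curves $A,A',B,B'$ such that $A+A'$ and $B+B'$ are connected reduced members of $|L|$, and the classes $L,A,B$ are linearly independent.*

*Proof.* Take the even lattice with basis $L,A,B$ and Gram matrix
$$\begin{pmatrix}2d&d&d\\ d&-2&0\\ d&0&-2\end{pmatrix}.$$
The sublattice $L^\perp$ has the orthogonal $\mathbb Z$-basis $A-B$, $A+B-L$, with squares $-4$ and $-2d-4$. So the lattice has signature $(1,2)$, and $L^\perp$ contains no class of square $-2$. By (F1), it is the Picard lattice of a K3 surface $X_0$ on which $L$ is ample.

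The classes $A$, $A'=L-A$, $B$ and $B'=L-B$ all have square $-2$ and $L$-degree $d$. They are effective by Riemann–Roch. The degree of every curve on $X_0$ is a positive multiple of $d$, so these four divisors are integral. By adjunction they are smooth rational curves. Finally, $A\cdot A'=B\cdot B'=d+2>0$. ∎

## 5. Proof of Theorem 1

**Step 1: deform the curves.** Take $M\to S$ as in (F2), with $X_0$ among the fibres. Glue $A$ to $A'$ at one of their intersection points. This gives a stable map $u_0\in M$. In the same way $B+B'$ gives $v_0\in M$. Both points are isolated in their fibre over $S$. Indeed, the image curves cannot move, because $X_0$ is not uniruled, and there are only finitely many choices of gluing point.

By (F2) and the smoothness of $S$, some irreducible component $T$ of $M\times_SM$ through $o=(u_0,v_0)$ has dimension at least $19+19-19=19$. Since $o$ is isolated in its fibre, $T\to S$ is dominant and generically finite. At a very general point of $T$ the Picard group is $\mathbb ZL$, so both image curves are integral and both sources are $\mathbb P^1$.

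The choices in §2 can therefore be made over a finite extension of $\mathbb C(T)$. Replace $T$ by its normalization in this extension, and $o$ by a point above it. Then (1) defines an algebraic family of cycles $\xi_s$ over a smooth dense open set $T^\circ\subset T$. After shrinking, $T^\circ$ is finite étale over a smooth dense open set $\mathcal M^\circ\subset\mathcal M_d$.

By (F3), $\nu(s)=\underline r(\xi_s)$ is real-analytic on the connected manifold $T^\circ$. *It suffices to show that $\nu$ is not identically zero.* For then the points of $\mathcal M^\circ$ at all of whose preimages $\nu$ vanishes form a closed, nowhere dense, real-analytic subset.

**Step 2: restrict to a disc.** Choose a holomorphic map $\mathbb D\to T$ sending $0$ to $o$ and all other points into $T^\circ$. Let $\mathcal X\to\mathbb D$ be the induced family of surfaces. The versal deformation of two lines meeting in a node is $xy=q$. So, after shrinking $\mathbb D$, our two families of stable maps take the form
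$$u:Q_m\to\mathcal X,\qquad v:Q_n\to\mathcal X\qquad(m,n\ge1),$$
with $\{x=0\}$ mapping isomorphically onto $A$ and onto $B$, respectively.

**Step 3: choose the test forms.** The space $W=P(X_0)\cap B^\perp$ is negative definite of dimension 18. Intersection with $A$ is a nonzero linear form on $W$, since $L,A,B$ are independent. Choose $e_1,e_2\in W$ of square $-1$, with $e_1$ orthogonal to the kernel of this form and $e_2$ in the kernel. Then $\alpha_0=e_1+e_2$ and $\beta_0=e_1-e_2$ satisfy
$$\alpha_0\cdot\beta_0=0,\qquad \alpha_0\cdot B=\beta_0\cdot B=0,\qquad \alpha_0\cdot A=\beta_0\cdot A\ne0.\tag{3}$$
By Gram–Schmidt, they extend near $t=0$ to smoothly varying orthogonal classes $\alpha_t,\beta_t\in P(X_t)$. Thus $\alpha_t\otimes\beta_t\in V(X_t)$. Represent these classes by their harmonic forms for a smooth family of Kähler metrics. These forms vary smoothly with $t$.

**Step 4: take the limit.** We first check that the last term of (2) stays bounded. The divisor $u(Q_m)-v(Q_n)$ on $\mathcal X$ is linearly trivial on every fibre. Its line bundle is thus pulled back from the disc, so it is the divisor of a meromorphic function $h$ on $\mathcal X$. By the last remark of §2, we may use $h|_{X_t}$ in (2).

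The divisor of $h$ does not contain $X_0$. By Weierstrass preparation, near each point of $X_0$ there are coordinates $(z_1,z_2,t)$ in which $h$ is a unit times a quotient of monic polynomials in $z_1$ with bounded roots. The function $\log|z_1-c|$ is locally integrable, uniformly for bounded $c$. Since $X_0$ is compact, we get
$$\int_{X_t}\log|h|\;\alpha_t\wedge\beta_t=O(1).$$

Now (2), Lemma 3 and (3) give
$$\lim_{t\to0}\frac{\langle r(\xi_t),\alpha_t\otimes\beta_t\rangle}{\log|t|}
=m(\alpha_0\cdot A)(\beta_0\cdot A)-n(\alpha_0\cdot B)(\beta_0\cdot B)=m(\alpha_0\cdot A)^2\ne0.$$
As $\alpha_t\otimes\beta_t\in V(X_t)$, we conclude that $\nu(t)\neq0$ for all small $t\ne0$. This proves Theorem 1. ∎

## 6. Complement: proof of Theorem 2

Here we use one further result, due to Buskin [Bu] and reproved in [H2]: *every Hodge isometry $H^2(X',\mathbb Q)\to H^2(X,\mathbb Q)$ between projective K3 surfaces is induced by a class in $\mathrm{CH}^2(X'\times X)\otimes\mathbb Q$.*

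Fix any $(X,L)$ of degree $2d$, and let $R\subset V(X)$ be the real span of the image of $\underline r$. Put $H=L^\perp\subset H^2(X,\mathbb Q)$. The group $O(H_{\mathbb R})$ acts transitively on the period domain $\Omega$ of oriented positive 2-planes in $H_{\mathbb R}$. Let $\tau\in\Omega$ be the period of $X$.

Choose a small ball $U\subset T^\circ$ on which $\nu$ has no zero and $T\to S$ is étale. For $s\in U$, identify $(H^2(X_s,\mathbb Q),L_s)$ with $(H^2(X,\mathbb Q),L)$ by a locally constant isometry. By local Torelli we may regard $U$ as an open subset of $\Omega$. Then $\nu$ is a continuous map $U\to H_{\mathbb R}\otimes H_{\mathbb R}$. Its values are symmetric tensors, because (2) is symmetric in $\alpha$ and $\beta$.

On the nonempty open set $G=\{g\in O(H_{\mathbb R}):g^{-1}\tau\in U\}$, define the continuous map
$$\Phi:G\to V(X)\smallsetminus\{0\},\qquad \Phi(g)=(g\otimes g)\,\nu(g^{-1}\tau).$$

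Suppose that $g\in G$ is rational, and put $s=g^{-1}\tau$. Extended by $L_s\mapsto L$, the map $g$ is a Hodge isometry $H^2(X_s,\mathbb Q)\to H^2(X,\mathbb Q)$. It is therefore induced by a cycle $\Gamma$. The regulator commutes with correspondences, so
$$\Phi(g)=\underline r\big((\Gamma\times\Gamma)_*\xi_s\big)\in R.$$

Rational isometries are dense in $O(H_{\mathbb R})$: every isometry is a product of reflections, and each reflection vector can be approximated by rational vectors. The subspace $R$ is closed, so $\Phi(G)\subset R$.

Finally, let $K=O(P(X))\cong O(19)$ act on $H_{\mathbb R}$, trivially on the plane $\tau$. For $k\in K$ and $g\in G$ we have $kg\in G$ and $\Phi(kg)=(k\otimes k)\Phi(g)$. Thus $R$ contains the $K$-orbit of a nonzero traceless symmetric tensor. The traceless symmetric tensors form an irreducible representation of $O(19)$, of dimension 189, so $R$ contains all of them. ∎

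## References

[BHT] F. Bogomolov, B. Hassett, Y. Tschinkel, *Constructing rational curves on K3 surfaces*, Duke Math. J. 157 (2011). Numbering as in arXiv:0907.3527.

[Bu] N. Buskin, *Every rational Hodge isometry between two K3 surfaces is algebraic*, J. Reine Angew. Math. 755 (2019).

[CDKL] X. Chen, C. Doran, M. Kerr, J. D. Lewis, *Normal functions, Picard–Fuchs equations, and elliptic fibrations on K3 surfaces*, J. Reine Angew. Math. 721 (2016); arXiv:1108.2223.

[CL] X. Chen, J. D. Lewis, *Real regulators on self-products of K3 surfaces*, J. Algebraic Geom. 20 (2011), 101–125; arXiv:0806.2676.

[H1] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[H2] D. Huybrechts, *Motives of isogenous K3 surfaces*, Comment. Math. Helv. 94 (2019); arXiv:1705.04063.

[LL] J. Li, C. Liedtke, *Rational curves on K3 surfaces*, Invent. Math. 188 (2012); arXiv:1012.3777.

[MM] S. Mori, S. Mukai, *The uniruledness of the moduli space of curves of genus 11*, in Lecture Notes in Math. 1016, Springer, 1983.

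[Mo] D. R. Morrison, *On K3 surfaces with large Picard number*, Invent. Math. 75 (1984), 105–121.

[Sa] T. Sasaki, *Limits and singularities of normal functions*, arXiv:1809.05633.

[Sr] R. Sreekantan, *Indecomposable motivic cycles on K3 surfaces of degree 2*, arXiv:2401.01052.
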